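# Measuring the Page Curve of a Qubit Black Hole at the Optimal Cost for Local Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum computers have begun to measure the Page curve in small qubit models of black hole evaporation. We ask how many runs such an experiment needs when nothing is assumed about the scrambling dynamics. We introduce a multilevel randomized measurement protocol, which uses the usual single-qubit random rotations but lets the data decide how many shots each setting receives. For every $L$-qubit state with second Rényi entropy $S$, it determines $S$ to fixed accuracy from $\tilde O(10^{(L+S)/4})$ shots. The Page curve of an $N$-qubit black hole therefore costs $\tilde O(10^{N/4})\approx1.78^N$ shots, against $2^N$ for the swap test. This rate is optimal for site-local measurements of the radiation, even if any fixed number of copies may interfere at each site. The protocol also estimates any purity to fixed additive error from $\tilde O(3^{L/2})$ shots. This improves the recent bound $O(2^L)$ and lies below the barrier $3.6^{L/2}$ that the variance of the standard estimator imposes.

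## 1. Introduction

The entanglement entropy of Hawking radiation is a basic test of unitarity in black hole evaporation. If the evolution is unitary, this entropy should rise until the Page time and then return to zero [1]. Qubit models, such as the qubit transport model of Osuga and Page [2], make this a prediction that a quantum computer can test.

Chowdhury, Yu, Asaduzzaman and Sufian [3] carried out such a test on IBM hardware for up to $N=12$ qubits. They used the swap-based many-body interference (SWAP-MBI) protocol [4] and the randomized measurement (RM) protocol [5, 6]. The RM protocol, which adds only single-qubit gates, performed much better on the device. Their numbers of settings and shots were fixed in advance, and the results were validated against classical simulation. Beyond the reach of simulation, one needs a guarantee that holds for an unknown state, at the smallest possible cost.

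Several works bear on this question. Importance sampling lowers the cost of the RM protocol when a classical approximation of the state is available [7]. Niu, Teoh, Melko and Islam [8] tune the overall ratio of settings to shots from the data and support the method numerically. Huang, Wang and Xu [9] prove that $O(2^L)$ local randomized measurements give any purity or overlap to fixed additive error. They sharpen this in an appendix, but a variance analysis of their estimator cannot go below $3.6^{L/2}\approx1.90^L$ (Section 3.2).

An entropy, moreover, requires the purity to *relative* error. The Frobenius distance estimator of Grewal, Gupta, He, Sen and Singhal [10] provides this with $\tilde O(2^{L+S})$ Pauli measurements. Acharya, Dharmavarapu, Liu and Yu [11] show that deciding whether a state is exactly maximally mixed or far from it takes $\tilde\Theta(10^{L/2})$ single-qubit measurements. Their lower bound applies to entropy estimation, but their algorithm is a test and does not return an entropy. Measurements that entangle different qubits obey different bounds [12] and need extra two-qubit gates.

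In this work we determine the exponential cost of the Page curve for local measurements. The table gives worst-case costs at fixed accuracy. Polynomial factors are omitted here and in the notation $\tilde O$.

| Method | Page curve, $N$ qubits | Purity to additive error, $L$ qubits |
|---|---|---|
| SWAP-MBI (two copies) | $2^N$ | $1$ |
| RM with a fixed number of shots per setting | at least $2.06^N$ (variance) | at most $2^L$ [9]; at least $1.90^L$ (variance) |
| Pauli estimator of [10] | $2^N$ | $2^L$ |
| **Multilevel RM (this work)** | $10^{N/4}\approx1.78^N$ | $3^{L/2}\approx1.73^L$ |

The matching lower bound $10^{N/4}$ follows from [11] for single copies. We extend it to any fixed number of copies, so that it also covers the SWAP-MBI protocol.

Dividing a sampling budget among scales is an established idea. It appears in Levin's work investment strategy [13], in multilevel Monte Carlo [14], and for Pauli measurements in [10, 11]. Our protocol adds a step that measures the shot noise of each setting before deciding how long to use it. The analysis reduces the total cost to two moments, which we bound in terms of the entropy.

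The paper is organized as follows. Section 2 describes the model and the measurement task. Section 3 reviews the two existing protocols and defines the new one. Section 4 states and proves the results, and Section 5 concludes.

## 2. Qubit transport model of the black hole

### 2.1 Page entropy

In the compact form of the model used in [3], a scrambling unitary prepares a pure state of $N$ qubits, which are then emitted one at a time. After $L$ emissions the radiation has a density matrix $\rho$ of dimension $d=2^L$. Its purity and Rényi entropy are

$$P=\operatorname{Tr}\rho^2,\qquad S=-\log_2P .$$

The Page curve is $S$ as a function of $L$. For every scrambler, the Schmidt decomposition gives $S\le\min(L,N-L)$, and hence

$$L+S\le N. \tag{1}$$

For a Haar-random scrambler the mean purity is $(2^L+2^{N-L})/(2^N+1)$, so (1) is nearly saturated from the Page time $L=N/2$ onward.

### 2.2 The measurement task

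The observer receives independent copies of the $L$ emitted qubits and has no access to the remaining black hole. The task is to estimate $S$ within $\varepsilon$, whatever the scrambler. The cost is the number of copies, or shots.

We expand $\rho=d^{-1}\sum_Q\rho_QQ$ in Pauli strings $Q$ of weight $|Q|$, so that $P=d^{-1}\sum_Q\rho_Q^2$. The letters $c,C$ denote positive absolute constants, and $c_k,C_k$ denote constants depending only on $k$. Their values may change from line to line.

## 3. Entanglement entropy measuring protocols

### 3.1 Swap-based many-body interference protocol

A swap test on two copies returns a sign with mean $P$ and variance $1-P^2$. For small $P$, a relative error $\varepsilon$ therefore takes of order $4^S/\varepsilon^2$ runs. At the Page time this is $2^N/\varepsilon^2$.

### 3.2 Randomized measurement protocol

A *setting* $u=(\mathbf n_1,\dots,\mathbf n_L)$ is a list of independent uniform unit vectors, equivalent to a Haar-random rotation of each qubit. Measuring $\mathbf n_i\cdot\boldsymbol\sigma$ on each qubit $i$ gives a string $x\in\{\pm1\}^L$ with distribution $\pi_u$. With $D$ the Hamming distance, define

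$$f(x,y)=2^L(-2)^{-D[x,y]}=\prod_{i=1}^L\frac{1+3x_iy_i}{2},$$

$$X(u)=\sum_{x,y}\pi_u(x)\pi_u(y)f(x,y),\qquad a(u)^2=\sum_{x,y}\pi_u(x)\pi_u(y)f(x,y)^2 .$$

The kernel $f$ and its entrywise square $f^2$ are tensor powers of $\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$ and $\begin{pmatrix}4&1\\1&4\end{pmatrix}$, so both are positive semidefinite. Since $1\le|f|\le d$, we have $0\le X\le d$ and $1\le a\le d$.

For a set $T$ of qubits, put $\sigma_T=\bigotimes_{i\in T}\mathbf n_i\cdot\boldsymbol\sigma$ and $g_T=\operatorname{Tr}\rho\sigma_T$. Expanding the products gives

$$X=\frac1d\sum_T3^{|T|}g_T^2,\qquad a^2=\Big(\frac52\Big)^L\sum_T\Big(\frac35\Big)^{|T|}g_T^2,\qquad \mathbb E g_T^2=3^{-|T|}\sum_{\operatorname{supp}Q=T}\rho_Q^2. \tag{2}$$

In particular $\mathbb EX=P$, which is the identity behind the RM protocol [5, 6].

Given $m\ge2$ shots in one setting and a symmetric kernel $h$, let

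$$H_m[h]=\frac1{m(m-1)}\sum_{i\ne j}h(x^{(i)},x^{(j)}).$$

This estimates $\mathbb Eh(x,y)$ without bias. Hoeffding's formula [15] gives its variance in that setting:

$$\operatorname{Var}H_m[h]=\frac{4(m-2)\zeta_1+2\zeta_2}{m(m-1)},\qquad \zeta_1=\operatorname{Var}_x\mathbb E_yh(x,y),\quad \zeta_2=\operatorname{Var}h(x,y). \tag{3}$$

The standard unbiased estimator averages $H_m[f]$ over $N_U$ settings, using $\mathcal N=N_Um$ shots. By (3), whatever the choice of $m$, its variance is at least

$$\frac{m}{\mathcal N}\Big[\operatorname{Var}X+\frac{2\,\mathbb E(a^2-X^2)}{m^2}\Big]\ \ge\ \frac{\sqrt{8\operatorname{Var}X\;\mathbb E(a^2-X^2)}}{\mathcal N}. \tag{4}$$

The two-party estimator of [9], applied to equal states, obeys the same bound up to a factor $\sqrt2$. Two examples, evaluated with (2), show what (4) implies.

- For a pure product state, $\mathbb EX^2=(6/5)^L$ and $\mathbb Ea^2=3^L$. The variance is at least $c\,3.6^{L/2}/\mathcal N$.
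- For $\rho=(1+\sigma_z^{\otimes L})/d$, we have $P=2/d$, $\operatorname{Var}X=((9/5)^L-1)/d^2$ and $\mathbb Ea^2\ge(5/2)^L$. The variance divided by $P^2$ is at least $c\,18^{L/2}/\mathcal N$. At $L=N/2$ this gives the rate $2.06^N$.

The two terms on the left of (4) conflict. Rare settings with large $X$ call for many settings, while typical settings need many shots each. However, a large value of $X$ can be recognized from few shots, and the next protocol exploits this.

### 3.3 Multilevel randomized measurement protocol

Set $r=28L+1$, so that $e^{-r/8}\le d^{-5}$. A **probe** of the setting $u$ at a threshold $t\in[1/d,d]$ has three steps. Every statistic uses fresh shots.

1. *Measure the noise.* Let $m_1=\lceil66\sqrt{d/t}\,\rceil$. Let $\hat A$ be the median of $r$ independent values of $H_{m_1}[f^2]$, and put $b=(2\hat A+dt)^{1/2}$.
2. *Test the signal.* Let $m_2=\lceil66b/t\rceil$. Let $\hat X$ be the median of $r$ independent values of $H_{m_2}[f]$. The probe *fires* if $\hat X\ge t$.
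3. *Record a value.* Compute one more statistic $Y=H_{m_2}[f]$.

The estimator takes as input a number $p=2^{-s}$ with $s\in\{0,\dots,L\}$, a target error $0<\Delta\le p$, and numbers $A,B$. These are required to satisfy

$$P\le p,\qquad \mathbb Ea\le A,\qquad \max\{\mathbb EX^{3/2},\,p^{3/2}\}\le B. \tag{5}$$

Section 4.5 shows how to choose them without knowing the state. For $j=0,\dots,J$ with $J=L+s$, define

$$t_j=2^{-j}d,\qquad v_j=\min\{p\,t_j,\ B\sqrt{t_j}\},\qquad n_j=\lceil216(J+1)v_j/\Delta^2\rceil .$$

By convention, a probe at the last threshold $t_J=p$ always fires.

A **trial at level $j$** draws a new setting and probes it at $t_0,\dots,t_j$. If the probe at $t_j$ is the first to fire, the trial returns that probe's value, $Z_j=Y$. Otherwise it returns $Z_j=0$. The estimate of the purity is

$$\hat P=\sum_{j=0}^J\big(\text{mean of }n_j\text{ independent trials at level }j\big). \tag{6}$$

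The quantum circuits are those of the ordinary RM protocol. Only the numbers of repetitions change.

## 4. Rényi entropy of the Hawking radiation at optimal cost

### 4.1 Main results

**Theorem 1.** *Let $\rho$ be any $L$-qubit state, $0<\varepsilon\le1$ and $0<\delta\le1/3$. With no prior information about $\rho$, the multilevel protocol achieves each of the following with probability at least $1-\delta$.*

*(a) It returns $S$ within $\varepsilon$ after at most $CL^3\,10^{(L+S)/4}\varepsilon^{-2}\log(L/\delta)$ shots.*

*(b) It returns $P$ within $\varepsilon$ after at most $CL^3\,3^{L/2}\varepsilon^{-2}\log(1/\delta)$ shots.*

Call a protocol *$k$-copy site-local* if each round measures $k$ fresh copies with a finite POVM whose elements are sums of products $\bigotimes_{i=1}^LE_i$. Here $E_i\ge0$ acts on the $k$ copies of qubit $i$. The POVM may depend on a random seed and on all earlier outcomes.

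All RM protocols belong to this class with $k=1$. The SWAP-MBI protocol belongs to it with $k=2$, because $(1\pm V_{\rm SWAP})/2$ are sums of products of singlet and triplet projectors.

**Theorem 2.** *There are absolute constants $\varepsilon_0>0$ and $L_0$ with the following property. Let $k\ge1$, $L\ge L_0$ and $0<\varepsilon\le\varepsilon_0$. A $k$-copy site-local protocol that returns $S$ within $\varepsilon$ with probability at least $2/3$, for every $L$-qubit state, needs at least $c_k\,10^{L/2}/(L^{1/4}\varepsilon)$ copies.*

Up to polynomial factors, the case $k=1$ is due to [11].

**Corollary 3.** *For every pure state of $N$ qubits, the whole Page curve can be measured within $\varepsilon$, with probability at least $1-\delta$, using*

$$CN^4\,10^{N/4}\,\varepsilon^{-2}\log(N/\delta)$$

*shots of single-qubit measurements. For large $N$ and $\varepsilon\le\varepsilon_0$, any $k$-copy site-local protocol on the radiation needs $c_k10^{N/4}/(N^{1/4}\varepsilon)$ copies, in the worst case, for the single point $L=\lfloor N/2\rfloor$.*

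*Proof.* Apply Theorem 1(a) to each $L$ with failure probability $\delta/N$, and use (1). For the converse, every state of $\lfloor N/2\rfloor$ qubits has a purification on $N$ qubits, so Theorem 2 applies. ∎

Theorem 1 also covers noisy preparation. Suppose the prepared state has overlap $F$ with a pure state. The projector $\Pi$ onto the support of the ideal radiation state has rank at most $2^{N-L}$, and $\operatorname{Tr}\rho\Pi\ge F$. Hence $P\ge F^22^{L-N}$, and the cost bound for the entropies of the prepared state grows by at most a factor $F^{-2}$.

### 4.2 Shot noise in one setting

**Lemma 4.** *Let $h$ be a positive semidefinite kernel and $\pi$ the distribution of one shot. Put $\mu=\mathbb Eh(x,y)$ and $\alpha^2=\mathbb Eh(x,y)^2$. Then*

$$\operatorname{Var}H_m[h]\le\frac{4\mu\alpha}{m}+\frac{4\alpha^2}{m^2}. \tag{7}$$

*If $\nu>0$, $\nu\ge\mu$ and $m\ge66\alpha/\nu$, the median of $r$ independent values of $H_m[h]$ is within $\nu/2$ of $\mu$, except with probability at most $e^{-r/8}$.*

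*Proof.* Let $\xi_x=\sqrt{\pi(x)}$ and $K_{xy}=\xi_xh(x,y)\xi_y$. Then $K\ge0$, $\xi^{\mathsf T}K\xi=\mu$ and $\operatorname{Tr}K^2=\alpha^2$. Therefore

$$\zeta_1\le\xi^{\mathsf T}K^2\xi\le\|K\|\,\xi^{\mathsf T}K\xi\le\alpha\mu .$$

Together with $\zeta_2\le\alpha^2$ and (3), this gives (7).

Under the stated conditions the variance is at most $(4/66+4/66^2)\nu^2\le\nu^2/16$. By Chebyshev's inequality each value is within $\nu/2$ of $\mu$ with probability at least $3/4$. Hoeffding's inequality then gives the claim for the median. ∎

**Lemma 5.** *Fix $u$ and $t$. Except with probability at most $2d^{-5}$, steps 1 and 2 of a probe give*

$$a^2\le b^2\le3a^2+2dt,\qquad |\hat X-X|\le\tfrac12\max(X,t). \tag{8}$$

*The expected number of shots in the probe is at most $CL\,(a/t+\sqrt{d/t}\,)$.*

*Proof.* For $h=f^2$ we have $\mu=a^2$, and $\alpha\le da$ because $|f|\le d$. Take $\nu=\max(a^2,dt)\ge a\sqrt{dt}$. Then $\alpha/\nu\le\sqrt{d/t}$, so Lemma 4 applies to step 1. It gives $|\hat A-a^2|\le(a^2+dt)/2$, which is the first part of (8).

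On this event $m_2\ge66a/t$. Lemma 4 with $h=f$ and $\nu=\max(X,t)$ gives the second part.

We always have $t\le\sqrt{dt}\le b\le\sqrt3\,d$. The probe therefore uses at most $Crb/t$ shots, and

$$\mathbb E[b\mid u]\le\sqrt{3a^2+2dt}+2\sqrt3\,d^{-4}\le C(a+\sqrt{dt}\,).\qquad∎$$

### 4.3 Cost of the multilevel estimator

**Proposition 6.** *The estimator (6) is unbiased. Under (5), its variance is at most $\Delta^2/4$, and its expected number of shots is at most*

$$CL^3\,\frac{pA+\sqrt d\,B}{\Delta^2}. \tag{9}$$

*Proof. Mean.* Imagine running all $J+1$ probes on one random setting. This realizes each $Z_j$ with its correct distribution, and exactly one probe is the first to fire. Condition on $u$ and on all data from steps 1 and 2. These determine which probe fires first, while each $Y$ still has mean $X(u)$. Hence $\sum_j\mathbb EZ_j=\mathbb EX=P$.

*Variance.* Call a trial *good* if (8) holds in all its probes. Since $J\le2L$, a trial fails to be good with probability at most $2(2L+1)d^{-5}\le3d^{-4}$.

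Suppose a trial is good and probe $j$ is the first to fire. We claim that

$$X\le4t_j,\qquad\text{and}\qquad X\ge t_j/2\ \text{ if }j<J. \tag{10}$$

For $j=0$ the upper bound follows from $X\le d$. For $j\ge1$, a value $X>4t_j=2t_{j-1}$ would have made probe $j-1$ fire, by (8). If $j<J$ and $X<t_j/2$, then (8) gives $\hat X<t_j$, so probe $j$ would not have fired. This proves (10).

In this situation $m_2\ge66a/t_j$. By (7) and (10), the conditional second moment of $Y$ is at most $17t_j^2$. For $j<J$, Markov's inequality applied to $X$ and to $X^{3/2}$ gives

$$t_j^2\Pr[X\ge t_j/2]\le\min\{2pt_j,\ 2^{3/2}B\sqrt{t_j}\}\le3v_j .$$

For $j=J$ we have $t_J^2=p^2=v_J$. On trials that are not good we use $|Y|\le d$. Since $v_j\ge p^2\ge d^{-2}$, every level satisfies

$$\mathbb EZ_j^2\le51v_j+3d^{-2}\le54v_j .$$

Thus $\operatorname{Var}\hat P\le\sum_j54v_j/n_j\le\Delta^2/4$.

*Cost.* By Lemma 5 and a geometric sum, a trial at level $j$ uses at most $CL(A/t_j+\sqrt{d/t_j}\,)$ shots on average. The definition of $v_j$ gives

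$$v_j\big(A/t_j+\sqrt{d/t_j}\,\big)\le pA+\sqrt d\,B .$$

Also $n_j\le CLv_j/\Delta^2$, because $v_j\ge p^2\ge\Delta^2$. Summing over the levels proves (9). ∎

To obtain a fixed budget, abort a run that would exceed eight times (9), and let it return zero. A run then has error at most $\Delta$ with probability at least $1-\frac14-\frac18=\frac58$. The median of $C\log(1/\delta)$ runs has error at most $\Delta$ with probability at least $1-\delta$. We call this the *amplified estimator*.

### 4.4 Fluctuations between settings

It remains to bound the two moments in (5).

**Lemma 7.** $\ \mathbb Ea^2\le\min\{3^L,\ (5/2)^L(dP)^{1/3}\}$.

*Proof.* By (2),

$$\mathbb Ea^2=(5/2)^L\sum_Q5^{-|Q|}\rho_Q^2=\operatorname{Tr}\big[(2+V)^{\otimes L}\rho\otimes\rho\big],$$

where $V$ swaps the two copies of one qubit. This gives the first bound, which also appears in [9].

For the second we use the hypercontractive inequality of Montanaro and Osborne [16]. For a Hermitian operator $O=\sum_QO_QQ$ and $1\le q\le2$, it states that

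$$\sum_Q(q-1)^{|Q|}O_Q^2\le|O|_q^2,\qquad |O|_q:=(d^{-1}\operatorname{Tr}|O|^q)^{1/q}.$$

Take $O=d\rho$ and $q=6/5$. Hölder's inequality gives $|O|_{6/5}^2\le|O|_1^{4/3}|O|_2^{2/3}=(dP)^{1/3}$. ∎

**Lemma 8.** $\ (\mathbb EX^{3/2})^2\le(27/16)^LP^3$.

*Proof.* In this proof $\|\cdot\|_q$ is the $L^q$ norm over settings. A coordinate of a uniform unit vector is uniform on $[-1,1]$. Hence every real linear function $g$ of one axis satisfies $\|g\|_3=\kappa\|g\|_2$, with $\kappa=\sqrt3\,4^{-1/3}>1$.

The function $g_T$ is linear in each of its $|T|$ axes. Apply the one-axis identity to one of them. Then use Minkowski's integral inequality to move the resulting $L^2$ norm outside the $L^3$ norm over the other axes. Induction gives $\|g_T\|_3\le\kappa^{|T|}\|g_T\|_2$.

By (2) and the triangle inequality,

$$\|X\|_{3/2}\le\frac1d\sum_T3^{|T|}\|g_T\|_3^2\le\kappa^{2L}P .$$

Cubing proves the claim, since $\kappa^6=27/16$. ∎

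For states of low entropy we need a second bound. Huang, Wang and Xu [9] obtain $\mathbb EX^2\le(4/3)^L$. A slightly weaker constant suffices here, and we include a short proof.

**Lemma 9.** $\ \mathbb EX^2\le(11/8)^L$. *Consequently* $(\mathbb EX^{3/2})^2\le(11/8)^LP$.

*Proof.* The second statement follows from the first by the Cauchy–Schwarz inequality. For arbitrary operators on $L$ qubits, define

$$\langle R,R'\rangle=\frac1d\sum_T3^{|T|}\,\overline{\operatorname{Tr}R\sigma_T}\;\operatorname{Tr}R'\sigma_T,\qquad X[R]=\langle R,R\rangle .$$

With $\beta=11/8$ and $\|\cdot\|_{\rm tr}$ the trace norm, we prove by induction that

$$\mathbb EX[R]^2\le\beta^L\|R\|_{\rm tr}^4 . \tag{11}$$

The case $L=0$ is an equality, and $R=\rho$ gives the lemma.

Write $R=\frac12\sum_{i=0}^3\sigma_i\otimes R_i$ with $\sigma_0=1$. Use the same notation $X[\cdot]$ and $\langle\cdot,\cdot\rangle$ on the last $L-1$ qubits, and fix their axes for now. Let $\Gamma$ be the traceless part of the real symmetric matrix $(\operatorname{Re}\langle R_i,R_j\rangle)_{i,j=1}^3$. Then

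$$X[R]=\frac12\sum_{i=0}^3X[R_i]+\frac32\,\mathbf n_1^{\mathsf T}\Gamma\mathbf n_1 .$$

Averaged over $\mathbf n_1$, the last term has mean zero and mean square $\frac3{10}\operatorname{Tr}\Gamma^2$.

The blocks of $R$ with respect to the first qubit are $R_{00},R_{11}=(R_0\pm R_3)/2$ and $R_{01},R_{10}=(R_1\mp iR_2)/2$. They satisfy

$$\frac12\sum_iX[R_i]=\sum_{e,e'\in\{0,1\}}X[R_{ee'}],\qquad \langle R_{01},R_{10}\rangle=\tfrac14(\Gamma_{11}-\Gamma_{22}+2i\Gamma_{12}).$$

Now rotate the basis of the first qubit uniformly at random. Traceless symmetric matrices form a five-dimensional irreducible representation of the rotation group. Each of the orthonormal coordinates $(\Gamma_{11}-\Gamma_{22})/\sqrt2$ and $\sqrt2\,\Gamma_{12}$ thus has mean square $\operatorname{Tr}\Gamma^2/5$. It follows that $\mathbb E_{\rm basis}|\langle R_{01},R_{10}\rangle|^2=\operatorname{Tr}\Gamma^2/20$, and so

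$$\mathbb E_{\mathbf n_1}X[R]^2=\Big(\sum_{e,e'}X[R_{ee'}]\Big)^2+6\,\mathbb E_{\rm basis}|\langle R_{01},R_{10}\rangle|^2 .$$

Average over the other axes. Apply the triangle inequality in $L^2$ to the first term. For the second, use $|\langle R_{01},R_{10}\rangle|^2\le X[R_{01}]X[R_{10}]$ and Cauchy–Schwarz. The induction hypothesis yields

$$\mathbb EX[R]^2\le\beta^{L-1}\Big[\Big(\sum_{e,e'}\|R_{ee'}\|_{\rm tr}^2\Big)^2+6\,\mathbb E_{\rm basis}\|R_{01}\|_{\rm tr}^2\|R_{10}\|_{\rm tr}^2\Big].$$

The expression $(\sum_{e,e'}\|R_{ee'}\|_{\rm tr}^2)^{1/2}$ is a norm that equals $\|R\|_{\rm tr}$ on rank-one operators. By the singular value decomposition it is at most $\|R\|_{\rm tr}$ for all $R$. In addition, in every basis,

$$\|R_{01}\|_{\rm tr}+\|R_{10}\|_{\rm tr}=\tfrac12\|R-(\sigma_3\otimes1)R(\sigma_3\otimes1)\|_{\rm tr}\le\|R\|_{\rm tr}.$$

The bracket is therefore at most $(1+\frac6{16})\|R\|_{\rm tr}^4$, which proves (11). ∎

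### 4.5 Proof of the upper bound

For Theorem 1(b), take $p=1$, $A=3^{L/2}$, $B=(11/8)^{L/2}$ and $\Delta=\varepsilon$. Lemmas 7 and 9 give (5). Since $\sqrt d\,B=(11/4)^{L/2}\le3^{L/2}$, the amplified estimator has the stated cost.

For part (a), suppose first that $P\le p=2^{-s}$. By Lemmas 7–9, condition (5) holds with

$$A^2=(5/2)^L2^{(L-s)/3},\qquad B^2=\min\{(11/8)^Lp,\ (27/16)^Lp^3\}.$$

We claim that

$$\frac{pA+\sqrt d\,B}{p^2}\le2\cdot10^{(L+s)/4}. \tag{12}$$

For the first term, $(\frac52\,2^{1/3})^6=976.5625<10^3$ and $s\le L$ give

$$\frac{A^2}{p^2}=10^s\Big(\frac52\,2^{1/3}\Big)^{L-s}\le10^{(L+s)/2}.$$

For the second term,

$$\frac{dB^2}{p^4}=\min\{(11/4)^L8^s,\ (27/8)^L2^s\}.$$

Divide both entries by $10^{(L+s)/2}$ and regard $s$ as real. The first ratio increases with $s$ and the second decreases. At $s=L/7$ both are below one, because

$$8\,(11/4)^7<9516<10^4,\qquad 2\,(27/8)^7<9976<10^4 .$$

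The smaller ratio is thus below one for every $s$, which proves (12).

We now find $s$ from the data. Start at $s=0$, where $P\le p$ certainly holds, and run the amplified estimator with $\Delta=p/8$. If the result is below $3p/8$ and $s<L$, increase $s$ by one and repeat. Otherwise stop, and run the estimator once more with $\Delta=\varepsilon p/8$. Give each of these at most $L+2$ calls failure probability $\delta/(L+2)$.

Suppose all calls succeed. An increase of $s$ happens only when $P<p/2$, so $P\le p$ is preserved and $s\le S$ throughout. At the stopping point $P\ge p/4$; when $s=L$ this holds because $P\ge2^{-L}$. The last call therefore has relative error at most $\varepsilon/2$, and

$$|-\log_2\hat P-S|\le-\log_2(1-\varepsilon/2)\le\varepsilon .$$

By (9) and (12), the costs of the search form a geometric series. The total is at most $CL^3\,10^{(L+S)/4}\varepsilon^{-2}\log(L/\delta)$. This proves Theorem 1. ∎

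Part (b) extends to the overlap of states held on two devices, which is the problem studied in [9]. Indeed,

$$\operatorname{Tr}\rho\rho'=2\operatorname{Tr}\Big(\frac{\rho+\rho'}2\Big)^2-\frac{\operatorname{Tr}\rho^2+\operatorname{Tr}\rho'^2}{2},$$

and a shot of the mixture is a shot on a randomly chosen device. Thus $\tilde O(3^{L/2}/\varepsilon^2)$ shots suffice. Unlike the protocol of [9], this uses classical communication during the experiment.

### 4.6 Proof of the lower bound

Following [11], we perturb the maximally mixed state by Pauli strings of weight about $9L/10$. We draw the coefficients from a sphere, so that a transport inequality controls the terms of higher order that arise for $k>1$. We use two published results.

- **Gaussian matrices** (Bandeira, Boedihardjo and van Handel [17]). Let $G=\sum_i\gamma_iO_i$, with Hermitian $d\times d$ matrices $O_i$ and independent standard Gaussians $\gamma_i$. Let $\varsigma^2=\|\sum_iO_i^2\|$, and let $v^2$ be the operator norm of the covariance matrix of the entries of $G$. Then $\mathbb E\|G\|\le2\varsigma+C\sqrt{v\varsigma}\,(\log d)^{3/4}$.
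- **Transport on the sphere** (Otto and Villani [18], with Ricci curvature $M-2$). Let $\omega$ be the uniform probability measure on the unit sphere of $\mathbb R^M$, $M\ge3$. Every probability measure $\lambda$ on this sphere has a coupling with $\omega$ such that $\mathbb E|z-z'|^2\le2\,\mathrm{KL}(\lambda\|\omega)/(M-2)$. Here $\mathrm{KL}$ is relative entropy in natural units.

**Step 1: the states.** Let $w=\lfloor9(L+1)/10\rfloor$, and let $M=\binom Lw3^w$ be the number of Pauli strings of weight $w$. Since $w$ is a mode of the binomial distribution with parameter $9/10$,

$$M3^w\ge c\,10^L/\sqrt L. \tag{13}$$

As $3^{0.9}<2.69$, for large $L$ we have $3^w\le2.7^L$ and $M\ge3.7^L$. In particular,

$$1/M\le3^{-w},\qquad(d/M)^2\le3^{-w}. \tag{14}$$

Put $\eta=3\varepsilon\le1$. For a unit vector $z\in\mathbb R^M$, define

$$W_z=\sqrt\eta\sum_{|Q|=w}z_QQ,\qquad\rho_z=(1+W_z)/d .$$

The corresponding Gaussian sum has $\varsigma^2=M$ and $v^2=d$, so its expected norm is at most $C\sqrt M$. The length of a Gaussian vector is independent of its direction and has mean at least $c\sqrt M$. Hence $\mathbb E_\omega\|W_z\|\le C\sqrt\eta\le1/2$ if $\varepsilon_0$ is small enough.

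By Markov's inequality, $\rho_z$ is a state on a set of $\omega$-measure at least $1/2$. Let $\lambda_0$ be $\omega$ conditioned on this set. Then $\mathrm{KL}(\lambda_0\|\omega)\le\ln2$.

Each such state has entropy $L-\log_2(1+\eta)\le L-3\varepsilon$. A successful protocol therefore distinguishes $1/d$ from $\rho_z$ with $z\sim\lambda_0$. We may fix its random seed so that the two distributions of the measurement record have total variation distance at least $1/3$. We may also refine each POVM so that every element is proportional to $|\phi_y\rangle\langle\phi_y|$, where $\phi_y$ is a product over sites.

**Step 2: one round.** Let $q(y)$ be the outcome distribution of one round on the maximally mixed state. On $\rho_z$ the distribution is $q(y)(1+\Phi_z(y))$, where

$$\Phi_z(y)=\langle(1+W_z)^{\otimes k}-1\rangle_y,\qquad\langle O\rangle_y:=\langle\phi_y|O|\phi_y\rangle .$$

This formula defines $\Phi_z$ on the whole sphere. Write $\|\cdot\|_{(q)}$ for the norm of $L^2(q)$, and $|\cdot|_2$ for the Hilbert–Schmidt norm with normalized trace. Completeness of the POVM gives, for Hermitian $O$,

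$$\|\langle O\rangle\|_{(q)}^2\le\sum_yq(y)\langle O^2\rangle_y=|O|_2^2. \tag{15}$$

We claim that

$$\|\Phi_z-\Phi_{z'}\|_{(q)}^2\le C_k\eta|z-z'|^2,\qquad \|\mathbb E_\omega\Phi_z\|_{(q)}^2\le\frac{C_k\eta}M,\qquad \mathbb E_\omega\|\Phi_z\|_{(q)}^2\le\frac{C_k\eta}{3^{w}}. \tag{16}$$

The first bound follows from (15) by changing one tensor factor at a time. Here we use $|W_z-W_{z'}|_2^2=\eta|z-z'|^2$ and $|1+W_z|_2^2\le2$.

For the second, (15) gives the upper bound $\mathbb E(1+\eta\,z\cdot z')^k-1$, with $z,z'$ independent and uniform. Odd moments of $z\cdot z'$ vanish, and its even moments of positive order are at most $1/M$.

For the third, expand $\Phi_z$ into $2^k-1$ terms $\langle W_z^{\otimes\ell}\rangle_y$, with $W_z$ acting on $\ell\ge1$ chosen copies. It suffices to bound each term separately.

If $\ell=1$, the reduced state of $\phi_y$ on the chosen copy is a product of single-qubit states. The squared expectations of the Pauli strings with a given support then sum to at most one. Therefore

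$$\mathbb E_\omega\langle W_z\rangle_y^2\le\frac\eta M\binom Lw=\eta3^{-w}.$$

If $\ell\ge2$, use the formula for moments on the sphere:

$$\mathbb E_\omega\, z_{Q_1}\cdots z_{Q_{2\ell}}=\frac{\sum_{\text{pairings}}\prod_{\{i,j\}}\delta_{Q_iQ_j}}{M(M+2)\cdots(M+2\ell-2)} .$$

The denominator is at least $M^\ell$. The pairings in $\mathbb E_\omega\langle W_z^{\otimes\ell}\rangle_y\langle W_z^{\otimes\ell}\rangle_y$ are of two kinds.

- *Every pair joins the two factors.* By Cauchy–Schwarz, the contribution is at most $\eta^\ell M^{-\ell}\sum\langle Q_1\otimes\cdots\otimes Q_\ell\rangle_y^2$. The squared Pauli expectations of a state of dimension $d^\ell$ sum to at most $d^\ell$, so this is at most $\eta^\ell(d/M)^\ell$.
- *Each factor contains an internal pair.* Averaging the label of an internal pair produces $\Omega=M^{-1}\sum_{|Q|=w}Q\otimes Q$, with $|\Omega|_2^2=1/M$. The contribution is at most $\eta^\ell$ times an average of terms $|\langle O\rangle_y\langle O'\rangle_y|$. Each of $O,O'$ is a tensor product of Pauli strings and at least one $\Omega$. By (15) and Cauchy–Schwarz, the mean of this contribution under $q$ is at most $\eta^\ell/M$.

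By (14), both kinds are at most $\eta3^{-w}$. This proves (16).

Now let $\lambda$ be any distribution of $z$, and couple it to $\omega$ using the transport inequality. Then (16) gives

$$\mathbb E_\lambda\|\Phi_z\|_{(q)}^2\le C_k\eta\Big(3^{-w}+\frac{\mathrm{KL}(\lambda\|\omega)}M\Big),\qquad \|\mathbb E_\lambda\Phi_z\|_{(q)}^2\le C_k\eta\,\frac{1+\mathrm{KL}(\lambda\|\omega)}M. \tag{17}$$

These bounds hold for every allowed POVM, and hence for adaptively chosen ones.

**Step 3: many rounds.** Suppose the protocol has $n$ rounds, and write $n\eta=\theta\sqrt{M3^w}$. If $\theta>1$, the theorem follows from (13). Assume $\theta\le1$. By (14), $n\eta/M\le\theta$.

Draw $z\sim\lambda_0$. Let $\lambda_i$ be the posterior after $i$ rounds, and put $I_i=\mathbb E\,\mathrm{KL}(\lambda_i\|\omega)$. The increment $I_{i+1}-I_i$ is the mutual information between $z$ and the next outcome, conditional on the earlier outcomes. It is at most the mean of $\mathrm{KL}(q(1+\Phi_z)\|q)$, which in turn is at most the mean of $\|\Phi_z\|_{(q)}^2$. By (17),

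$$I_{i+1}\le(1+C_k\eta/M)\,I_i+C_k\eta3^{-w}.$$

Since $I_0\le\ln2$ and $n\eta\le M$, it follows that $I_i\le C_k(1+n\eta3^{-w})$ for all $i\le n$.

Given the earlier outcomes, the next one has distribution $q(1+\mathbb E_{\lambda_i}\Phi_z)$. By the chain rule and (17), the relative entropy of the full record with respect to the record for $1/d$ is at most

$$\sum_{i<n}C_k\eta\,\frac{1+I_i}M\le C_k\Big(\frac{n\eta}M+\frac{n^2\eta^2}{M3^w}\Big)\le C_k(\theta+\theta^2).$$

By Pinsker's inequality this relative entropy is at least $2/9$. Hence $\theta\ge c_k$, and (13) gives $n\ge c_k10^{L/2}/(L^{1/4}\varepsilon)$. This proves Theorem 2. ∎

## 5. Conclusion and outlook

At fixed accuracy and up to polynomial factors, $10^{N/4}$ runs are necessary and sufficient to measure the Rényi Page curve of an arbitrary $N$-qubit black hole by site-local measurements of its radiation. Single-qubit random rotations attain this rate once the shots are allocated adaptively. Interfering a fixed number of copies site by site cannot improve it. In the worst case, the protocol with the shallower circuits in [3] can thus also be made exponentially cheaper in shots than the swap test.

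These results are analytical and asymptotic. The prefactors are large, and we claim no saving at the sizes $N\le12$ studied in [3]. The guarantee allows noisy state preparation but assumes ideal rotations and readout. The lower bound concerns the worst scrambler and an observer restricted to the radiation. A promise of Haar-random dynamics, or access to the black hole qubits, defines a different problem.

Two questions remain open. Our bounds scale as $\varepsilon^{-2}$ and $\varepsilon^{-1}$, so the optimal dependence on the accuracy is undetermined. We also do not know whether the rate $3^{L/2}$ for additive error is optimal among single-copy, single-qubit measurements.
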